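\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\NL}{\mathcal N}
\newcommand{\sS}{\sigma_{\rm SIBC}}
\newcommand{\sO}{\sigma_{\rm OBC}}

\begin{document}

\title{Exact spectra of nonlinear skin modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectra of nonlinear skin modes in tight-binding lattices with asymmetric couplings, in one and higher dimensions. For the Kerr chain, the semi-infinite spectrum consists exactly of the interior of the periodic-boundary loop, the open right half of the loop, and the real ray to its right. The half loop supports modes decaying as $n^{-1/2}$, and each energy on the ray supports infinitely many solitons. The same description holds in two dimensions and, up to two undecided energies, in three. The Ablowitz-Ladik nonlinearity adds the whole loop and the whole real axis, in every dimension. We also find the open-boundary spectrum exactly for these models and prove that it lies in the semi-infinite spectrum once the solitons are counted. Finally, we bound the degeneracy from below and prove that the minimal power of the Kerr chain jumps at each linear level, with a lower bound on the jump that depends on the level but not otherwise on the lattice size.
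\end{abstract}

\maketitle

\section{Introduction}

Asymmetric couplings drive the eigenstates of a lattice to its boundary, a phenomenon known as the non-Hermitian skin effect \cite{HN,YW}. In a linear chain, three spectra are simply related. The spectrum under periodic boundary conditions (PBC) is a loop. The energies of decaying modes under semi-infinite boundary conditions (SIBC) fill its interior. The spectrum under open boundary conditions (OBC) is contained in the SIBC spectrum \cite{OKSS}. We ask what replaces these relations in a nonlinear lattice.

Nonlinear skin modes were constructed by Yuce \cite{Y21}. Many Manda \emph{et al.} followed their families from the linear to the anticontinuum limit by perturbation theory and numerical continuation \cite{MM}. Skin solitons have been found numerically in one and two dimensions \cite{KMM,KKM} and observed in a photonic lattice \cite{Wang}. The closest work to ours is Ref.~\cite{Y25}, whose method was later applied to long-range couplings \cite{Ysub}. It studies a chain with five nonlinear parameters and counts the SIBC modes for which the zero fixed point of the spatial recursion is stable. From a linear stability analysis, it concludes that the SIBC spectrum is the same as in the linear chain. From numerical shooting, it finds that the OBC spectrum is real, degenerate, and not contained in the SIBC spectrum, and that the power is discontinuous in the energy. For a different model, with amplitude-dependent asymmetry, Kawabata and Nakamura found a Hopf bifurcation with $n^{-1/2}$ decay at the point where the linear asymmetry vanishes \cite{KN}. Global bifurcations of a related model were analyzed in Ref.~\cite{LQL}.

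Linear stability does not decide what happens on the PBC loop, where the zero fixed point is marginal. Nor does it decide whether an orbit can reach that point when it is a saddle. In higher dimensions there is no finite-dimensional recursion to iterate. In this paper we treat these problems rigorously for the model of Ref.~\cite{Y25} and its $d$-dimensional extension. For the Kerr, saturable, polynomial and Ablowitz-Ladik chains we obtain both spectra completely. The SIBC spectrum depends on the nonlinearity, even if only stable fixed points are admitted. If all decaying solutions are admitted, it contains the OBC spectrum, as it does in the linear chain.

\section{Model}

Consider the sites $n=(n_1,\dots,n_d)$ with $n_j\ge1$. Write $|n|=\sum_jn_j$, and let $e_j$ be the unit vectors. The field obeys
\begin{gather}
(1+\alpha|\psi_n|^2)(H\psi)_n+f(|\psi_n|^2)\psi_n=E\psi_n, \label{model}\\
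(H\psi)_n=\sum_{j=1}^dt_j(\psi_{n+e_j}+\gamma_j\psi_{n-e_j}),\qquad
f(s)=\frac{g_1s}{1+\beta s}+g_2s^2+g_3s^3 .\nonumber
\end{gather}
Here $t_j>0$, $0<\gamma_j<1$, $\alpha,\beta\in\{0,1\}$ and $g_i\ge0$, with $\alpha,g_1,g_2,g_3$ not all zero. For $d=1$ and $t_1=1$ this is the equation of Ref.~\cite{Y25}. The on-site case $\alpha=0$ includes the Kerr, saturable and polynomial nonlinearities. The Ablowitz-Ladik (AL) case is $\alpha=1$, $f=0$.

We always set $\psi_n=0$ when some $n_j=0$. SIBC means in addition that $\psi_n\to0$ as $|n|\to\infty$. OBC means that Eq.~(\ref{model}) holds in a box $1\le n_j\le N_j$, with $\psi=0$ outside it. A mode is a nonzero solution, and $\sS$ and $\sO$ are the sets of complex $E$ at which modes exist.

It is convenient to write Eq.~(\ref{model}) as
\begin{equation}\label{W}
(H\psi)_n=W(|\psi_n|^2)\psi_n,\qquad W(s)=\frac{E-f(s)}{1+\alpha s},
\end{equation}
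or as $(H-E)\psi=\NL(\psi)$, where $\NL(x)=[W(|x|^2)-E]x$ acts site by site. With $C$ denoting constants that may change from line to line,
\begin{equation}\label{lip}
|\NL(x)-\NL(y)|\le C(|x|^2+|y|^2)|x-y|,\qquad |x|,|y|\le1 .
\end{equation}

We need two objects from the linear lattice. First, let $\lambda_j(z)=t_j(z+\gamma_j/z)$. For $r>\sqrt{\gamma_j}$, let $K_j(r)$ be the closed filled ellipse bounded by the image of $|z|=r$. These ellipses are strictly nested as $r$ increases. Put $K_j=K_j(1)$ and
\begin{equation}
K=K_1+\dots+K_d ,
\end{equation}
the set of all sums of one point from each ellipse. The boundary $\partial K$ of this convex set is the PBC loop for $d=1$, and the outer edge of the PBC spectrum in general. It meets the real axis at $\pm E_c$, where $E_c=\sum_jt_j(1+\gamma_j)$.

Second, the imaginary gauge transformation \cite{HN} $\psi_n=\rho_n\phi_n$, with $\rho_n=\prod_j\gamma_j^{n_j/2}$, turns $H$ into the Hermitian operator
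\begin{equation}
(A\phi)_n=\sum_jt_j\sqrt{\gamma_j}\,(\phi_{n+e_j}+\phi_{n-e_j}).
\end{equation}
It was used for the Kerr lattice in Refs.~\cite{MM,KKM}. On the semi-infinite lattice $A$ has spectrum $[-b,b]$, where $b=2\sum_jt_j\sqrt{\gamma_j}<E_c$. In a box its eigenvalues are the \emph{linear levels}
\[
E_q=2\sum_jt_j\sqrt{\gamma_j}\cos\frac{\pi q_j}{N_j+1}\in(-b,b),\qquad 1\le q_j\le N_j .
\]

For real $E$, let $J(E)=\{W(s):s>0\}$. We call a real $E$ \emph{regular} if $W$ is strictly monotone and $\int_0^\infty s|W'(s)|\,ds=\infty$. Then $J(E)$ is an open interval. Every real $E$ is regular in the on-site case, and every real $E\ne0$ is regular in the AL case. For $\alpha=1$ and arbitrary $f$, every $E>\beta g_1$ is regular, because $(1+s)^2W'=f-(1+s)f'-E\le\beta g_1-E$.

For $E\in\partial K$, let the unit complex number $\nu$ be the outward normal. In a decomposition of $E$ into points of the $K_j$, each point must maximize $\re(\bar\nu\,\cdot)$ on its ellipse. Therefore $E=\sum_j\lambda_j(z_j)$ with $|z_j|=1$, and each normal $z_j\lambda_j'(z_j)$ is a positive multiple of $\nu$. With $a_j=t_jz_j$ and $a_j'=t_j\gamma_j/z_j$, this gives
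\begin{equation}\label{normal}
a_j-a_j'=v_j\nu,\quad v_j>0,\qquad h_j:=\re[\bar\nu(a_j+a_j')]>0 .
\end{equation}
The last inequality holds because $0\in\inte K_j$. Note that $\re\nu$, $\re z_j$ and $\re E$ all have the same sign. Unless $W$ is constant, we can expand it and define $\kappa$ by
\begin{equation}\label{kappa}
W(s)=E-cs^m+O(s^{m+1}),\quad c\ne0,\qquad \kappa=\frac{2\re(\bar\nu c)}{v},\qquad v=\sum_jv_j .
\end{equation}
In the on-site case, $c=g_m$ is the first nonzero coefficient of $f$, so $\kappa$ has the sign of $\re E$. In the AL case, $m=1$ and $c=E$, so $\kappa>0$ on all of $\partial K$.

\medskip
\noindent\textbf{Theorem.} \emph{The following statements hold in every dimension.}
\begin{enumerate}
\item[(i)] \emph{$\inte K\subset\sS\subset K\cup\mathbb R$, and $\sO\subset\mathbb R$.}
\item[(ii)] \emph{A regular $E$ lies in $\sO$ if and only if $J(E)$ contains a linear level. The number of real OBC modes, up to sign, is at least the number of levels in $J(E)$, counted with multiplicity.}
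\item[(iii)] \emph{Let $E$ be regular. If $|E|>b$ and $J(E)$ meets $(-b,b)$, there are infinitely many real SIBC modes with $\psi/\rho\in\ell^2$, which we call solitons. If $E\notin K$ and $J(E)$ misses $(-b,b)$, there is no SIBC mode.}
\item[(iv)] \emph{If $E\in\partial K$ and $\kappa>0$, there is a SIBC mode with
\begin{equation}\label{tail}
|\psi_n|^2\sim(m\kappa|n|)^{-1/m}
\end{equation}
as $|n|\to\infty$ with all $n_j/|n|$ bounded away from zero. For $d=1$ the zero fixed point is then asymptotically stable.}
\item[(v)] \emph{Let $\alpha=0$ and $E\in\partial K$. There is no SIBC mode if $\re E<0$ and $m(d-1)\le2$, or if $\re E=0$ and $m(d-1)\le1$.}
\end{enumerate}

Before proving the theorem, we list the spectra it gives. In the on-site case $J(E)=(E-f_\infty,E)$, where $f_\infty=g_1$ for the purely saturable nonlinearity and $f_\infty=\infty$ otherwise. Hence
\begin{align}
\sO&=\bigcup_q\,(E_q,E_q+f_\infty),\label{obc}\\
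\sS&=\inte K\ \cup\ \{E\in\partial K:\re E>0\}\ \cup\ \{E\in\mathbb R:E_c<E<b+f_\infty\}.\label{sibc}
\end{align}
Equation (\ref{obc}) holds for all $d$. Equation (\ref{sibc}) is exact for $d=1$, and for $d=2$ if $g_1>0$. For $d=3$ and $g_1>0$, only the two points $\pm i\sum_jt_j(1-\gamma_j)$ are undecided. In all remaining cases it is exact away from the closed left half of $\partial K$. In particular, a saturable lattice has SIBC modes outside $K$ if and only if
\begin{equation}
g_1>\sum_jt_j(1-\sqrt{\gamma_j})^2 .
\end{equation}
In the AL case $J(E)$ is the open interval between $0$ and $E$, and in every dimension
\begin{equation}\label{al}
\sS=K\cup\mathbb R .
\end{equation}

The theorem also shows that every regular OBC energy is a SIBC energy. If $|E|<E_c$, this follows from (i). Otherwise $J(E)$ contains a level by (ii), and (iii) applies. Thus
\begin{equation}\label{incl}
\sO\subset\sS
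\end{equation}
for all on-site and AL lattices, of any size and dimension. The failure of this inclusion reported in Ref.~\cite{Y25} comes from its convention: for $E>E_c$ the zero fixed point is a saddle, so the solitons are not counted there. The modes on the loop do count under that convention, by (iv), and the linear chain has no decaying mode at those energies.

\section{Exponentially localized modes}

We start with $E\in\inte K$. The idea is to solve the linear inhomogeneous problem with a small loss in the decay rate, which the nonlinearity then more than recovers.

Since $(1+\epsilon)E\in K$ for some $\epsilon>0$, we can write $E=\sum_j\lambda_j^0$ with $\lambda_j^0\in\inte K_j$. Choose $r$ with $\max_j\sqrt{\gamma_j}<r<1$ and $\lambda_j^0\in\inte K_j(r)$ for all $j$. Then choose $R$ with $R^3<r<R<1$. Let $X_R$ be the Banach space with norm $\sup_nR^{-|n|}|\psi_n|$. For $\lambda=(\lambda_1(z_1),\dots,\lambda_d(z_d))$, with arbitrary nonzero $z_j$, define
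\begin{equation}
p_n(\lambda)=\prod_j\frac{z_j^{n_j}-(\gamma_j/z_j)^{n_j}}{z_j-\gamma_j/z_j}.
\end{equation}
This is a polynomial in $\lambda$, and $Hp(\lambda)=(\sum_j\lambda_j)p(\lambda)$. For $r<r'<R$ and $\lambda_j\in K_j(r')$, both $z_j$ and $\gamma_j/z_j$ have modulus at most $r'$, so the $j$th factor is bounded by $n_jr'^{\,n_j-1}$. By Cauchy's estimate, $p$ is therefore a Lipschitz map from the convex set $D=\prod_jK_j(r)$ into $X_R$.

Let $\delta$ be the distance from $\lambda_1^0$ to $\partial K_1(r)$. For $\lambda\in D$ with $\Delta=\sum_j\lambda_j-E\ne0$, set
\begin{equation}
\lambda'=\lambda^0-\delta\frac{\Delta}{|\Delta|}e_1,\qquad
\mu=\frac{\delta\lambda+|\Delta|\lambda'}{\delta+|\Delta|},\qquad
U(\lambda)=\frac{p(\lambda)-p(\mu)}{\Delta}.
\end{equation}
Then $\lambda',\mu\in D$, $\sum_j\mu_j=E$ and $|\mu-\lambda|\le C|\Delta|$. It follows that $(H-E)U(\lambda)=p(\lambda)$, and that $U(\lambda)$ is bounded in $X_R$ uniformly in $\lambda$.

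Now take $F\in X_{R^3}$. Because $R^3<r$, the series $\hat F(z)=\sum_nF_n\prod_jz_j^{-n_j}$ is bounded by $C\|F\|$ on the torus $|z_j|=r$. Orthogonality of the monomials gives
\begin{equation}\label{expand}
F=\Big\langle\hat F(z)\prod_j(z_j-\gamma_j/z_j)\;p(\lambda(z))\Big\rangle ,
\end{equation}
where the brackets denote the average over the torus, taken site by site. We have $\Delta\ne0$ almost everywhere on the torus. Replacing $p$ by $U$ in Eq.~(\ref{expand}) thus defines a bounded operator $G:X_{R^3}\to X_R$ with $(H-E)G=1$. By Eq.~(\ref{lip}), $\NL$ maps a ball of radius $O(\epsilon)$ in $X_R$ into $X_{R^3}$ with Lipschitz constant $O(\epsilon^2)$. For small $\epsilon\ne0$, the equation
\[
\psi=\epsilon\,p(\lambda^0)+G\NL(\psi)
\]
is therefore solved by contraction. The solution $\psi=\epsilon p(\lambda^0)+O(\epsilon^3)$ is a SIBC mode, so $\inte K\subset\sS$.

Consider next $E\notin K$. Write $H=\sum_jH_j$ with $H_j=t_j(S_j+\gamma_jT_j)$, where $(S_j\psi)_n=\psi_{n+e_j}$ and $(T_j\psi)_n=\psi_{n-e_j}$. Since $S_jT_j=1$,
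\begin{equation}\label{factor}
H_j-\lambda_j(z)=t_j(S_j-z)\Big(1-\frac{\gamma_j}{z}T_j\Big).
\end{equation}
Both factors are invertible on $\ell^\infty$ when $|z|>1$, so the spectrum of $H_j$ lies in $K_j$. The spectrum of a sum of commuting bounded operators lies in the sum of their spectra. Hence $H-E$ is invertible on $\ell^\infty$. It is also invertible on the smaller space $\rho\ell^2$, because $[-b,b]\subset K$.

Let $\psi$ be a SIBC mode and put $s_n=|\psi_n|^2$. We improve its decay by a weighted-space argument of Combes-Thomas type \cite{CT}. Since $W(s_n)-E\to0$, we can split this sequence as $V'+V''$, with $V'$ finitely supported and $V''$ so small that $H-E-V''$ is invertible on both spaces. The equation $(H-E-V'')\chi=V'\psi$ has a solution in $\rho\ell^2$, and its only bounded solution is $\psi$. Therefore $\phi=\psi/\rho\in\ell^2$, and Eq.~(\ref{W}) gives
\begin{equation}\label{mean}
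\langle\phi,A\phi\rangle=\sum_nW(s_n)|\phi_n|^2 .
\end{equation}
The imaginary part reads $\im E\sum_n|\phi_n|^2/(1+\alpha s_n)=0$, so $E$ is real. The same identity holds in a box, which completes the proof of (i). Equation (\ref{mean}) also shows that a weighted mean of points of $J(E)$ lies in $[-b,b]$. For regular $E$, the open interval $J(E)$ must then meet $(-b,b)$. This is the second part of (iii).

We turn to the remaining statements on regular energies. The substitution $\phi_n\to(-1)^{|n|}\phi_n$ changes the equation $A\phi=W\phi$ into $A\phi=-W\phi$, and the levels are symmetric about zero. We may therefore assume that $W$ decreases from $E$ to a limit $w\ge-\infty$, so that $J(E)=(w,E)$.

Suppose that $(w,E)$ contains no level and that $\phi$ is an OBC mode. If $w=-\infty$, then $A\ge E$, which contradicts Eq.~(\ref{mean}). If $w$ is finite, put $x=(E+w)/2$. Then
\[
\|(A-x)\phi\|\ge\tfrac12(E-w)\|\phi\|>\|(W-x)\phi\| ,
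\]
which contradicts $A\phi=W\phi$. This proves necessity in (ii).

For existence we use critical point theory, as is customary for Hermitian lattice solitons \cite{Pankov}. We need the following result of Bartolo, Benci and Fortunato \cite[Theorem 2.4]{BBF}.

\begin{quote}
Let $I$ be an even $C^1$ functional on a real Hilbert space, with $I(0)=0$. Assume that every Cerami sequence, meaning one with $I(\phi)$ bounded and $(1+\|\phi\|)\|I'(\phi)\|\to0$, has a convergent subsequence. Let $Z_+$ be a closed subspace of finite codimension and $Z_-$ a finite-dimensional subspace. Suppose that $I\ge c_0>0$ on a sphere about the origin in $Z_+$, and that $I<c_1$ on $Z_-$, where $c_1>c_0$. Then $I$ has at least $\dim Z_--\operatorname{codim}Z_+$ pairs $\pm\phi$ of critical points with values in $[c_0,c_1]$.
\end{quote}

On real $\ell^2$, either in the box or on the semi-infinite lattice, take
\begin{equation}
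I(\phi)=\sum_n\rho_n^{-2}\int_0^{s_n}W(s)\,ds-\langle\phi,A\phi\rangle,\qquad s_n=\rho_n^2\phi_n^2 .
\end{equation}
This functional is even and $C^1$, with $I'(\phi)=2(W-A)\phi$. Its nonzero critical points are modes. Integration by parts gives
\begin{equation}\label{Q}
I(\phi)-\tfrac12\langle I'(\phi),\phi\rangle=\sum_n\rho_n^{-2}Q(s_n),\qquad Q(s)=\int_0^sx|W'(x)|\,dx .
\end{equation}
By regularity, $Q$ increases strictly from $0$ to $\infty$. Along a Cerami sequence the left side of Eq.~(\ref{Q}) is bounded, so all its members obey
\begin{equation}\label{apriori}
s_n\le\bar s_n:=Q^{-1}(C\rho_n^2).
\end{equation}
In a box this proves compactness.

On the semi-infinite lattice, the hypothesis of (iii) reads $w<b<E$. Here the asymmetry of the couplings provides compactness. Since $\rho_n\to0$, we have
\[
0\le E-W(s_n)\le\omega_n:=E-W(\bar s_n)\to0\qquad(|n|\to\infty).
\]
From $\langle I'(\phi),\phi\rangle\to0$ we get $(E-b)\|\phi\|^2\le\sum_n\omega_n\phi_n^2+o(1)$. Only finitely many sites have $\omega_n>(E-b)/2$, and Eq.~(\ref{apriori}) bounds $\phi_n$ on them. Hence $\|\phi\|$ is bounded. The vectors $(E-W)\phi$ are then bounded with uniformly small tails, so a subsequence of them converges. The identity $\phi=(E-A)^{-1}[(E-W)\phi+\frac12I'(\phi)]$ shows that $\phi$ converges along the same subsequence.

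It remains to choose the subspaces. Near the origin, $I=\langle\phi,(E-A)\phi\rangle+O(\|\phi\|^4)$. In a box we can therefore take $Z_+$ to be the span of the eigenvectors with $E_q<E$. Let $Z_-$ be the span of those with $E_q>w$, and choose $w'>w$ below all of these levels. Since $\int_0^sW\le w's+C$, the functional is bounded above on $Z_-$. The difference $\dim Z_--\operatorname{codim}Z_+$ is the number of levels in $(w,E)$, which proves (ii).

On the semi-infinite lattice we take $Z_+$ to be the whole space. For $Z_-$ we take the subspace just constructed in a box, extended by zero. Because $w<b$, its dimension grows without bound with the box. This proves (iii).

Solitons also arise as limits of OBC modes, which is a reason to count them. For $w<b<E$, keep one nonzero $Z_-$ fixed and let all sides of the box grow. We obtain OBC modes with $I\le c_1$, so Eq.~(\ref{apriori}) and the bound on $\|\phi\|$ hold uniformly. A subsequence converges site by site to a solution with $\phi\in\ell^2$. The limit is nonzero, because Eq.~(\ref{mean}) forces $E-W(s_n)\ge E-b$ at some site, and that site lies in the fixed finite set where $\omega_n\ge E-b$. This agrees with the nearly size-independent shooting values in Fig.~2 of Ref.~\cite{Y25}.

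\section{Algebraically localized modes}

Let $E\in\partial K$ and $\kappa>0$, with $z_j$ as in Eq.~(\ref{normal}). We first ignore the boundary and set $\Psi_n=z^nu_{|n|}$, where $z^n=\prod_jz_j^{n_j}$. Equation (\ref{W}) becomes
\begin{equation}\label{red}
a\,u_{l+1}+a'u_{l-1}=W(|u_l|^2)u_l,\qquad a=\sum_ja_j,\quad a'=\sum_ja_j' .
\end{equation}
We have $a+a'=E$ and $a-a'=v\nu$. Thus $|a|^2-|a'|^2=v\sum_jh_j>0$, and $\theta=|a'/a|<1$. In the linear coordinates $y_l=u_l-u_{l-1}$ and $\xi_l=u_l+a'y_l/(v\nu)$, the recursion reads
\begin{equation}
\xi_{l+1}=\xi_l+\frac{\NL(u_l)}{v\nu},\qquad y_{l+1}=\frac{a'y_l+\NL(u_l)}{a}.
\end{equation}
Since $\NL(u)=-c|u|^{2m}u+O(|u|^{2m+3})$, near the origin we have
\begin{align}
|\xi_{l+1}|^2-|\xi_l|^2&=-\kappa|u_l|^{2m+2}+O\big(|y_l||u_l|^{2m+1}+|u_l|^{2m+4}\big),\label{xi}\\
|y_{l+1}|&\le\theta|y_l|+C|u_l|^{2m+1}.\label{y}
\end{align}
By Young's inequality, $|\xi_l|^2+|y_l|^2$ decreases at each step by at least $\frac12\kappa|u_l|^{2m+2}+\frac12(1-\theta^2)|y_l|^2$, once it is small. It is a strict Lyapunov function, so the origin is asymptotically stable. For $d=1$, Eq.~(\ref{red}) is the original recursion up to the phase $z^n$. Every sufficiently small $\psi_1\ne0$ therefore generates a SIBC mode.

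To obtain the decay law, start from $u_{d-1}=u_d=\epsilon$, with $\epsilon>0$ small. Then $y_d=0$ and $\sup_l|u_l|=O(\epsilon)$. We claim that $|y_l|\le M|\xi_l|^{2m+1}$ for all $l\ge d$, if $M$ is large and $\epsilon$ is then small enough. Indeed, this inequality implies $|u_l|\le2|\xi_l|$. Hence $\xi_{l+1}=\xi_l[1+O(|\xi_l|^{2m})]$, and Eq.~(\ref{y}) gives $|y_{l+1}|\le(\theta M+C)|\xi_l|^{2m+1}$ with $C$ independent of $M$. The induction closes when $\theta M+C<M$. Equation (\ref{xi}) now becomes
\[
|\xi_{l+1}|^2=|\xi_l|^2\big[1-\kappa|\xi_l|^{2m}+O(|\xi_l|^{2m+2})\big].
\]
Therefore $|\xi_{l+1}|^{-2m}-|\xi_l|^{-2m}\to m\kappa$, and $|u_l|^2\sim(m\kappa l)^{-1/m}$.

We now restore the boundary condition. The field $\psi=\Psi+\chi$ solves Eq.~(\ref{W}) on the semi-infinite lattice if
\begin{equation}\label{corr}
(H-E)\chi=B+\NL(\Psi+\chi)-\NL(\Psi),\qquad B_n=\sum_{j:\,n_j=1}t_j\gamma_j\,z^{n-e_j}u_{|n|-1}.
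\end{equation}
The source $B$ is confined to the faces, and we show that $H-E$ can be inverted on fields localized near them. Fix $r$ with $\max_j\sqrt{\gamma_j}<r<1$. Let $Y_j$ be the space of fields with $r^{-n_j}\chi_n\to0$ as $|n|\to\infty$, with norm $\sup_nr^{-n_j}|\chi_n|$. On $Y_j$ we have $\|S_j\|\le r$ and $\|T_j\|\le1/r$, while the other shifts have norm at most one. By Eq.~(\ref{factor}), the spectrum of $H$ on $Y_j$ lies in
\[
K_j(r)+\sum_{i\ne j}K_i\subset\inte K .
\]
So $H-E$ is invertible on each $Y_j$.

Define $Y$ in the same way, with $\min_jn_j$ in place of $n_j$. Each $Y_j$ is continuously contained in $Y$. Any $F\in Y$ splits into pieces $F_j\in Y_j$ of no larger norm, by assigning each site to the first index at which $n_j$ is minimal. Inverting $H-E$ on each piece and adding the results gives a bounded right inverse $G'$ on $Y$. We have $B\in Y$ with norm $O(\epsilon)$. By Eq.~(\ref{lip}), the map
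\[
\chi\mapsto G'[B+\NL(\Psi+\chi)-\NL(\Psi)]
\]
is a contraction of a ball of radius $O(\epsilon)$ in $Y$. Its fixed point solves Eq.~(\ref{corr}), and
\[
\psi_n=z^nu_{|n|}+o\big(r^{\min_jn_j}\big).
\]
This field tends to zero in all directions and satisfies Eq.~(\ref{tail}), which proves (iv).

For example, in the Kerr chain with $t_1=1$ and $E=e^{ik}+\gamma e^{-ik}$, $|k|<\pi/2$, the tail is
\begin{equation}
|\psi_n|^2\sim\frac{1+\gamma^2-2\gamma\cos2k}{2g_1(1-\gamma)\cos k}\;\frac1n .
\end{equation}
These modes obey SIBC, although their power diverges logarithmically. The exponent is the one found in Ref.~\cite{KN}. Here it occurs with an on-site nonlinearity, for every asymmetry, along a whole arc of complex energies.

Let us finally prove (v), by adapting the rescaled test function method for nonlinear parabolic equations \cite{MP}. Let $\alpha=0$ and $\re\nu\le0$. Write a bounded solution as $\psi_n=z^nu_n$, where $u$ now depends on all coordinates, and extend $u$ by zero to $\mathbb Z^d$. With $\nabla_ju_n=u_{n+e_j}-u_n$, the equation on the original sites is
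\begin{equation}\label{ueq}
\sum_j\big(a_j'\nabla_ju_{n-e_j}-a_j\nabla_ju_n\big)=f(|u_n|^2)u_n .
\end{equation}
Multiply by $\bar\nu\eta_n\bar u_n$, where $\eta>0$ is summable, sum over $\mathbb Z^d$, and take the real part. Using Eq.~(\ref{normal}), summation by parts, and $2\re(\bar u_n\nabla_ju_n)=\nabla_j|u_n|^2-|\nabla_ju_n|^2$, we obtain
\begin{multline}\label{energy}
\sum_n\eta_n\Big[\sum_j\frac{h_j}2|\nabla_ju_n|^2+|\re\nu|\,f(|u_n|^2)|u_n|^2\Big]\\
=-\sum_{n,j}\Big[\frac{v_j}2(\eta_n-\eta_{n-e_j})|u_n|^2+(\nabla_j\eta_n)\re\big(\bar\nu a_j'\,\bar u_{n+e_j}\nabla_ju_n\big)\Big].
\end{multline}

We choose a weight of length $L^2$ along $\mathbf v=(v_1,\dots,v_d)$ and of width $L\ge1$ across it:
\[
\eta(x)=\exp\Big(-\sqrt{1+\tau^2/L^4+\|x-\tau\mathbf v/v\|^2/L^2}\Big),\qquad\tau=\sum_jx_j .
\]
Its first derivatives are $O(\eta/L)$. Its second derivatives, and its derivative along $\mathbf v$, are $O(\eta/L^2)$. Hence its values at neighboring sites are comparable, and
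\[
|\nabla_j\eta_n|\le\frac{C\eta_n}L,\qquad\Big|\sum_jv_j(\eta_n-\eta_{n-e_j})\Big|\le\frac{C\eta_n}{L^2},\qquad\sum_n\eta_n\le CL^{d+1}.
\]
Apply Young's inequality to the last term of Eq.~(\ref{energy}), and use that $f(s)/s^m$ has a positive lower bound for bounded $s$. This gives
\[
\sum_n\eta_n\Big[\sum_j|\nabla_ju_n|^2+|\re\nu||u_n|^{2m+2}\Big]\le\frac C{L^2}\sum_n\eta_n|u_n|^2 .
\]
If $\re\nu=0$, Eq.~(\ref{ueq}) bounds $|u_n|^{4m+2}$ by a constant times the sum of the neighboring squared gradients. In either case,
\begin{equation}\label{liou}
\sum_n\eta_n|u_n|^{2p+2}\le\frac C{L^2}\sum_n\eta_n|u_n|^2 ,
\end{equation}
where now $p=m$ if $\re\nu<0$, and $p=2m$ if $\re\nu=0$.

The hypothesis of (v) is $p(d-1)\le2$, which implies $L^{-2}(\sum_n\eta_n)^{p/(p+1)}\le C$. H\"older's inequality then bounds the left side of Eq.~(\ref{liou}) uniformly in $L$. Since $\eta_n\to e^{-1}$ as $L\to\infty$, we get $u\in\ell^{2p+2}$. Now separate a finite set $\Lambda$ from the right side of Eq.~(\ref{liou}). Its contribution vanishes as $L\to\infty$, and H\"older's inequality on the remaining sites gives
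\[
\sum_n|u_n|^{2p+2}\le C\Big(\sum_{n\notin\Lambda}|u_n|^{2p+2}\Big)^{1/(p+1)},
\]
with $C$ independent of $\Lambda$. Letting $\Lambda$ exhaust the lattice yields $u=0$. This completes the proof of the theorem.

\section{Power-energy discontinuity}

Consider the Kerr chain with $N$ sites, $t_1=1$ and $f(s)=g_1s$. Let $P_{\min}(E)$ be the infimum of the power $P=\sum_n|\psi_n|^2$ over OBC modes of energy $E$, taken to be infinite if there are none. We show that at every linear level
\begin{equation}\label{jump}
\lim_{E\downarrow E_q}P_{\min}(E)=0,\qquad\liminf_{E\uparrow E_q}P_{\min}(E)\ge\frac{\pi}{2g_1}\sqrt{4\gamma-E_q^2}.
\end{equation}
Inside the band, the jumps therefore do not shrink as the levels become dense.

We use a Pr\"ufer variable \cite{KLS}. Write $E=2\sqrt\gamma\cos k$ with $0<k<\pi$, and fix the phase so that $\psi_1>0$. The recursion then keeps $\phi_n$ real. For $\zeta_n=\phi_n-e^{-ik}\phi_{n-1}$ it reads
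\[
\zeta_{n+1}=e^{ik}\zeta_n-\frac{g_1|\psi_n|^2}{\sqrt\gamma}\,\phi_n,\qquad\phi_n=\frac{\im(e^{ik}\zeta_n)}{\sin k},\qquad\zeta_1>0 .
\]
Each step is a rotation by $k$, followed by a shear $x+iy\mapsto x-\sigma y+iy$ with $\sigma=g_1|\psi_n|^2/(\sqrt\gamma\sin k)$. The derivative of the argument with respect to the shear parameter is the squared sine of that argument. The shear thus adds an angle between $0$ and $\sigma$, which is positive at the first step. The total added angle $\varphi$ satisfies
\[
0<\varphi\le\frac{g_1P}{\sqrt\gamma\sin k},
\]
and $\psi_{N+1}=0$ is equivalent to $(N+1)k+\varphi\in\pi\mathbb Z$. For $q\pi\le(N+1)k<(q+1)\pi$, every OBC mode consequently has
\begin{equation}
P\ge\frac{\sqrt\gamma\sin k}{g_1}\,\big[(q+1)\pi-(N+1)k\big].
\end{equation}
Letting $k$ decrease to $k_q=q\pi/(N+1)$ gives the second part of Eq.~(\ref{jump}).

For the first part, note that $\varphi$ is continuous in $(\psi_1,k)$ and tends to zero with $\psi_1$. Fix $\epsilon>0$ and take $k$ sufficiently close to $k_q$ from below. Then $(N+1)k+\varphi$ is less than $q\pi$ as $\psi_1\to0$, and greater than $q\pi$ at $\psi_1=\epsilon$. A mode with $0<\psi_1<\epsilon$ therefore exists, and its power tends to zero with $\epsilon$.

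For $N=100$, $\gamma=0.2$ and $g_1=1$, Ref.~\cite{Y25} reports a jump at $E=0.125$. This is the level $E_{46}=2\sqrt{0.2}\cos(46\pi/101)\approx0.1248$, where Eq.~(\ref{jump}) guarantees a jump in power of at least $1.39$.

\section{Conclusions}

The spectra of nonlinear skin modes are governed by the path of the local energy $W(s)$ as the intensity $s$ grows from zero. If the path starts inside the PBC loop, exponentially localized modes exist for any of the nonlinearities considered. If it starts on the loop and heads inward, algebraically localized modes exist. If it starts outside, the energy must be real, and a regular energy supports solitons exactly when the path reaches the linear OBC band. This gives the spectra (\ref{obc}), (\ref{sibc}) and (\ref{al}) and restores the inclusion (\ref{incl}). The linear levels crossed by the path bound the degeneracy from below, and in the Kerr chain each level marks a jump in the minimal power.

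Some cases remain open. For on-site nonlinearities, we have not decided the left half of $\partial K$ outside the range of (v). For the Kerr lattice this leaves two points when $d=3$, and the closed left half when $d\ge4$. When AL and on-site terms are combined, (i)--(iv) still hold, but they do not decide all nonregular real energies or all boundary points with $\kappa\le0$. Stability in this paper refers to the spatial recursion, and we make no claim about stability under time evolution.

\begin{thebibliography}{99}
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{YW} S. Yao and Z. Wang, Phys. Rev. Lett. \textbf{121}, 086803 (2018).
\bibitem{OKSS} N. Okuma, K. Kawabata, K. Shiozaki, and M. Sato, Phys. Rev. Lett. \textbf{124}, 086801 (2020).
\bibitem{Y21} C. Yuce, \emph{Nonlinear non-Hermitian skin effect}, Phys. Lett. A \textbf{408}, 127484 (2021).
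\bibitem{MM} B. Many Manda, R. Carretero-Gonz\'alez, P. G. Kevrekidis, and V. Achilleos, \emph{Skin modes in a nonlinear Hatano-Nelson model}, Phys. Rev. B \textbf{109}, 094308 (2024).
\bibitem{KMM} I. Komis, Z. H. Musslimani, and K. G. Makris, \emph{Skin solitons}, Opt. Lett. \textbf{48}, 6525 (2023).
\bibitem{KKM} E. T. Kokkinakis, I. Komis, and K. G. Makris, \emph{Self-trapping and skin solitons in two-dimensional non-Hermitian lattices}, arXiv:2505.12463.
\bibitem{Wang} S. Wang \emph{et al.}, \emph{Nonlinear non-Hermitian skin effect and skin solitons in temporal photonic feedforward lattices}, arXiv:2409.19693.
\bibitem{Y25} C. Yuce, \emph{Nonlinear skin modes and fixed points}, Phys. Rev. B \textbf{111}, 054201 (2025); arXiv:2411.12424.
\bibitem{Ysub} C. Yuce, \emph{Subskin modes in a nonlinear non-Hermitian system}, arXiv:2505.09502.
\bibitem{KN} K. Kawabata and D. Nakamura, \emph{Hopf bifurcation of nonlinear non-Hermitian skin effect}, arXiv:2505.10469.
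\bibitem{LQL} H. Lin, Y. Qi, and G.-L. Long, \emph{Global bifurcations and basin geometry of the nonlinear non-Hermitian skin effect}, arXiv:2602.17439.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Pankov} A. Pankov, Nonlinearity \textbf{19}, 27 (2006).
\bibitem{BBF} P. Bartolo, V. Benci, and D. Fortunato, Nonlinear Anal. \textbf{7}, 981 (1983).
\bibitem{MP} E. Mitidieri and S. I. Pohozaev, Proc. Steklov Inst. Math. \textbf{234}, 1 (2001).
\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. \textbf{194}, 1 (1998).
\end{thebibliography}

\end{document}
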